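\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
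\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}

\title[Closed locally homogeneous manifolds]{On closed locally homogeneous manifolds\\ without homogeneous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed locally homogeneous Riemannian manifold is locally isometric to a homogeneous space. We show that the analogous statement is false in affine, projective and conformal geometry. In every dimension $n\geq9$ there is a closed manifold with a locally homogeneous torsion-free connection that is not locally equivalent, even projectively, to any homogeneous one, and there is a conformal example of signature $(13,13)$. For closed pseudo-Riemannian manifolds of any dimension and signature we prove that a homogeneous model does exist, provided that the center of the Killing algebra meets the derived algebra trivially.
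\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold with a geometric structure of finite type, for instance a pseudo-Riemannian metric, a torsion-free connection, a projective structure or a conformal structure. The germs at $x\in M$ of its infinitesimal automorphisms form a finite-dimensional Lie algebra $\fg$, the {\it symmetry algebra}, and those vanishing at $x$ form the isotropy subalgebra $\fh$. The structure is {\it locally homogeneous} if the evaluation map $\fg\to T_xM$ is onto for every $x$, and {\it homogeneous} if a Lie group acts transitively on $M$ by automorphisms. A {\it homogeneous model} of a locally homogeneous $M$ is a homogeneous manifold locally isomorphic to $M$. We do not ask the group of the model to have Lie algebra $\fg$: any transitive subalgebra is allowed. We work in the real-analytic category, and closed means compact without boundary.

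If $\fh$ generates a closed subgroup $H$ of the simply connected group $G$ with Lie algebra $\fg$, then $G/H$ is a homogeneous model. Mostow \cite{Mo1} proved that this always happens in dimension at most $4$. In dimension $5$ it can fail, as one sees from an irrational line in a maximal torus of $SU(2)\times SU(2)$. Kowalski \cite{Kow} used this pair to produce locally homogeneous Riemannian metrics with no homogeneous model. Such metrics have since been studied in \cite{LT,Sp,Pe}, and in indefinite signature in \cite{Pa}.

Kowalski's metrics do not occur on closed manifolds, because the universal cover of a complete locally homogeneous Riemannian manifold is homogeneous \cite{Si}. For the other structures compactness does not imply completeness, see \cite{DT} for recent locally homogeneous examples, and one is left with the following problem.

\begin{question}\label{Q}
Does every closed locally homogeneous manifold have a homogeneous model?
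\end{question}

The problem arises whenever one wishes to apply the theory of $(G,X)$-structures to a manifold that is only known to be locally homogeneous. This is the typical outcome of Gromov's open-dense orbit theorem and its refinements \cite{Gr,BFL,Fr}. Classifications in low dimensions, such as \cite{DZ}, can appeal to Mostow's theorem. We are not aware of an earlier closed example without a homogeneous model, for any of the structures listed above.

Our first two results answer Question \ref{Q} in the negative.

\begin{theorem}\label{T1}
For every $n\geq9$ there is a closed $n$-dimensional manifold with a locally homogeneous torsion-free connection that has no homogeneous model. The projective structure defined by this connection has no homogeneous model either.
\end{theorem}

\begin{theorem}\label{T2}
There is a closed manifold with a locally homogeneous conformal structure of signature $(13,13)$ that has no homogeneous model.
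\end{theorem}

The examples are explicit. For $n=9$ the manifold is the product of a lens space, a torus bundle over the circle and $S^3$, and the symmetry algebra has dimension $16$.

Let us describe the mechanism. Kowalski's geometry is that of a $1$-form $\theta$ on a line bundle over $S^2\times S^2$, whose differential is a combination $\lambda\omega_1+\omega_2$ of the area forms with $\lambda$ irrational. It can exist globally only on a manifold where both area forms become exact. We make $\omega_1$ exact by passing to the complement of a line subbundle in a vector bundle of rank $3$ over the sphere. The line subbundle is invisible to the local geometry, as it is moved by an irreducible $\so(3)$-module of fiber translations. The main point is that no transitive algebra of symmetries can do without these translations. A homogeneous model would therefore have to contain the points that were removed.

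The holonomy of these examples distorts volume. Our last result shows that an invariant volume is a strong constraint.

\begin{theorem}\label{T3}
Let $M$ be a closed locally homogeneous pseudo-Riemannian manifold, or a closed locally homogeneous manifold whose structure consists of a torsion-free connection and a parallel volume form. Assume that the center $\fz$ of the symmetry algebra satisfies $\fz\cap[\fg,\fg]=0$. Then $\fh$ generates a closed subgroup $H$ of $G$, so that $G/H$ is a homogeneous model of $M$.
\end{theorem}

There is no restriction on the dimension, on the signature or on the isotropy, which need not be reductive. The hypothesis on the center holds, for instance, when $\fg$ is reductive. We do not know whether it can be dropped, so for indefinite metrics Question \ref{Q} remains open in the case $\fz\cap[\fg,\fg]\neq0$. The proof builds on the cohomological method of Kobayashi--Ono \cite{KO}, Benoist--Labourie \cite{BL} and Morita \cite{Mr}, who assume that a model is given.

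\vskip0.15cm\par\noindent
{\it Structure of the paper.}
In \S\ref{sec:2} we introduce a family of local models and compute their symmetry algebras. In \S\ref{sec:3} we study the transitive subalgebras, first for connections and then for conformal structures, and show that none of them comes from a group action. The closed manifolds are constructed in \S\ref{sec:4}, which completes the proofs of Theorems \ref{T1} and \ref{T2}. Finally, \S\ref{sec:5} contains the proof of Theorem \ref{T3} and can be read independently.

\vskip0.15cm\par\noindent
{\it Notations.}
A torsion-free connection is specified by its geodesic equations, and $R_w=R(\cdot,w)w$ is its Jacobi operator. We regard $\Ric(w)=\tr R_w$ as a quadratic form. A Killing $1$-form is a $1$-form $\kappa$ such that $\kappa(\dot\gamma)$ is constant along every geodesic $\gamma$. We use freely that a germ of an affine vector field on a simply connected analytic manifold extends globally \cite{No,Am}.

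\section{Local models and their symmetries}\label{sec:2}

\subsection{Globalizable algebras}

\begin{definition}
A finite-dimensional Lie algebra $\fa$ of vector fields defined near a point $p$ is {\it globalizable at $p$} if there are an action of a Lie group on a manifold $X$ and a diffeomorphism from a neighborhood of $p$ onto an open subset of $X$ that takes $\fa$ to the algebra of fundamental vector fields of the action.
\end{definition}

A structure with a homogeneous model has a transitive globalizable algebra of symmetries. Globalizability passes to subalgebras, and to the restriction of $\fa$ to its local orbit through $p$. Throughout the paper we set
$$
\fk=\so(3)\oplus\so(3).
$$
A line in $\fk$ is called {\it irrational} if it generates a non-closed subgroup of $SU(2)\times SU(2)$.

\begin{lemma}\label{lem:irr}
An algebra of vector fields isomorphic to $\fk$ whose isotropy at $p$ is an irrational line is not globalizable at $p$.
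\end{lemma}

\begin{proof}
Otherwise, by Levi's theorem, it would come from an action of $SU(2)\times SU(2)$. Stabilizers of a group action are closed.
\end{proof}

\subsection{A second order system on the sphere}\label{sec:2.2}

Let $(S,g)$ be the unit sphere in $\R^3$ and $E=S^2T^*S$ the bundle of symmetric bilinear forms, with the Levi-Civita connection $D$. For $\xi\in T_xS$ we define an endomorphism of $E_x$, quadratic in $\xi$, by
$$
\Phi(\xi)h=|\xi|^2h+3(\tr h)\,\xi^\flat\otimes\xi^\flat+\big(h(\xi,\xi)-|\xi|^2\tr h\big)g.
$$
If $(\xi,\nu)$ is an orthonormal basis of $T_xS$ and we write $h=(a,b,c)=\big(h(\xi,\xi),h(\xi,\nu),h(\nu,\nu)\big)$, then
\begin{equation}\label{eq:Phi}
\Phi(\xi)(a,b,c)=(4a+2c,\,b,\,0).
\end{equation}
The eigenvalues are $4$, $1$, $0$, with eigenvectors $(1,0,0)=\xi^\flat\otimes\xi^\flat$, $(0,1,0)$ and $(1,0,-2)$. These are orthogonal for the parallel scalar product
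$$
q(h,k)=\langle h,k\rangle+\tr h\,\tr k,
$$
so $\Phi(\xi)$ is self-adjoint for $q$.

A symmetric bilinear form $A$ on $\R^3$ defines a section $\sigma_A(x)=A|_{T_xS}$ of $E$. Let $V$ be the space of traceless forms $A$. It is an absolutely irreducible $\so(3)$-module of dimension $5$, and the values $\sigma_A(x)$, $A\in V$, fill $E_x$ for every $x$.

\begin{lemma}\label{lem:V}
A section $\sigma$ of $E$ over a connected open set satisfies $D_t^2\sigma+\Phi(\dot x)\sigma=0$ along all geodesics $x(t)$ if and only if $\sigma=\sigma_A$ with $A\in V$.
\end{lemma}

\begin{proof}
Let $x(t)$ be a great circle of unit speed, with constant unit normal $\nu$. For an arbitrary $A$, the components $a=A(\dot x,\dot x)$, $b=A(\dot x,\nu)$, $c=A(\nu,\nu)$ of $\sigma_A$ satisfy
$$
\ddot a=-4a-2c+2\tr A,\qquad \ddot b=-b,\qquad \ddot c=0,
$$
because $\ddot x=-x$ and $A(x,x)=\tr A-a-c$. By \eqref{eq:Phi}, $\sigma_A$ is a solution exactly when $\tr A=0$.

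It remains to see that every solution $\sigma$ is of the form $\sigma_A$. The equations $D_t\dot x=0$ and $D_t^2h+\Phi(\dot x)h=0$ define a connection on the simply connected total space of $E$, and $\sigma$ defines a vertical affine vector field. This field extends globally, so $\sigma$ extends to a solution on $S$. Along the great circle $\nu^\perp$ the function $\sigma(\nu,\nu)$ is affine in $t$ and periodic, hence constant. Thus $Q(\nu)=\sigma_x(\nu,\nu)$, where $x\perp\nu$, is a well-defined function on $\R^3$ that restricts to a quadratic form on every plane. It satisfies the parallelogram law, so it is a quadratic form.
\end{proof}

\subsection{The local models}\label{sec:2.3}

Let $B=S_1\times S_2$ be the product of two unit spheres, with metrics $g_i$, area forms $\omega_i$, and with the bundles $E_i$ and modules $V_i$ of \S\ref{sec:2.2}. We fix an irrational number $\lambda$ and put
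$$
\Omega=\lambda\omega_1+\omega_2.
$$
Let $U\subset B$ be a product of two open discs and $\beta$ a primitive of $\Omega$ on $U$. Given integers $r_1,r_2,m\geq0$, we denote by $Y=Y(r_1,r_2,m)$ the total space of the vector bundle
$$
F=(E_1\otimes\R^{r_1})\oplus(E_2\otimes\R^{r_2})\oplus\R^m\oplus\R
$$
over $U$. Its points are written $(x_1,x_2;h_1,h_2,y,z)$, and we set $\theta=dz+\beta$. We endow $Y$ with the torsion-free connection $\nabla$ whose geodesics $\gamma$ are given by
\begin{equation}\label{eq:spray}
D_t\dot x_i=0,\qquad D_t^2h_i+\Phi(\dot x_i)h_i=0,\qquad \ddot y=0,\qquad \tfrac{d}{dt}\,\theta(\dot\gamma)=0.
\end{equation}
A different choice of $\beta$ amounts to a change of the coordinate $z$. Over a fixed geodesic of $B$, the system \eqref{eq:spray} for the fiber variable $v=(h_1,h_2,y,z)$ has the form
\begin{equation}\label{eq:lin}
D_t^2v+\Psi(\dot x)v=f(\dot x),
\end{equation}
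where $\Psi(\xi_1,\xi_2)=\Phi(\xi_1)\oplus\Phi(\xi_2)\oplus0\oplus0$. The curvature of any connection of this type is easily described.

\begin{lemma}\label{lem:jacobi}
Let $\pi:F\to N$ be a vector bundle with a connection $D$. Assume that $N$ and the total space of $F$ carry torsion-free connections, and that the geodesics of the latter are the solutions of a system \eqref{eq:lin} over the geodesics of $N$. Then the vertical bundle is parallel, with induced connection $D$. The operator $R_w$ restricts to $\Psi(\pi_*w)$ on the vertical space and induces $R_{\pi_*w}$ on the quotient.
\end{lemma}

\begin{proof}
The map $\pi$ is affine, so its vertical bundle is parallel and it intertwines the curvature tensors. Along a geodesic write $\nabla_t=D_t+\Gamma$ on vertical vectors. Every solution of $D_t^2v+\Psi v=0$ is a Jacobi field, whence
$$
2\Gamma D_tv+(D_t\Gamma+\Gamma^2+R_{\dot\gamma}-\Psi)v=0.
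$$
The values of $v$ and $D_tv$ at any instant are arbitrary. Hence $\Gamma=0$ and $R_{\dot\gamma}=\Psi$ on vertical vectors.
\end{proof}

If $w\in TY$ projects to $(\xi_1,\xi_2)$, the spectrum of $R_w$ is therefore as follows, with $i=1,2$:
\begin{equation}\label{eq:spectrum}
\begin{array}{|c||c|c|c|}\hline
\text{eigenvalue} & |\xi_i|^2 & 4|\xi_i|^2 & 0\\ \hline
\text{multiplicity} & r_i+1 & r_i & r_1+r_2+m+3\\ \hline
\end{array}
\end{equation}
In particular,
\begin{equation}\label{eq:ric}
\Ric=(1+5r_1)g_1+(1+5r_2)g_2.
\end{equation}

\subsection{The symmetry algebra}\label{sec:2.4}

We identify $\fk$ with the algebra of Killing fields of $B$. For $X\in\fk$, let $\mu_X$ be the function of mean zero on $B$ such that $d\mu_X=-\iota_X\Omega$. We lift $X$ to $Y$ so that it acts naturally on $h_1,h_2$, fixes $y$, and satisfies $\theta(X)=\mu_X$. The lift preserves $\theta$, hence $\nabla$. Since $X\mapsto\mu_X$ is equivariant, this is an action of $\fk$.

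\begin{lemma}\label{lem:isotropy}
At every point of $Y$ with $h_1=h_2=0$, the isotropy of $\fk$ is an irrational line.
\end{lemma}

\begin{proof}
The isotropy at $(x_1,x_2)\in B$ is spanned by the rotations $X_i$ of period $2\pi$ about the axes $x_i$. For suitable orientations $\mu_{X_1}=\lambda\langle x_1,\cdot\rangle$ and $\mu_{X_2}=\langle x_2,\cdot\rangle$. At the given point the lifts take the values $\lambda\partial_z$ and $\partial_z$, so the isotropy is spanned by $X_1-\lambda X_2$.
\end{proof}

The system \eqref{eq:spray} also has the following vertical symmetries:
\begin{itemize}
\item[(i)] the translations of $h_i$ by the sections $\sigma_A$, which form the module $V_i\otimes\R^{r_i}$;
\item[(ii)] the algebras $\gl(r_i,\R)$, acting on the second factor of $E_i\otimes\R^{r_i}$;
\item[(iii)] the fields $\sum_j\varphi_j(y)\partial_{y_j}+\varphi_0(y)\partial_z$, where all the functions $\varphi_j$ are affine.
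\end{itemize}
They span a Lie algebra $\fn$ of complete vector fields, and those in (ii) and (iii) commute with $\fk$.

\begin{proposition}\label{prop:sym}
The algebra of affine vector fields of $Y(r_1,r_2,m)$ is $\fg=\fk\ltimes\fn$. It is transitive at every point.
\end{proposition}

\begin{proof}
Transitivity is clear. Let $W$ be an affine vector field. It preserves \eqref{eq:ric}, so it projects to a Killing field of a product of two round spheres. After subtracting an element of $\fk$, we may assume that $W$ is vertical. The fibers are totally geodesic and carry their standard flat connection, so $W=\Lambda v+s$ for sections $\Lambda$ of $\operatorname{End}(F)$ and $s$ of $F$. Along every geodesic $W$ is a Jacobi field, that is, $D_t^2W+\Psi W=0$.

\vskip0.1cm\par\noindent
\underline{\it The linear part.}
Comparing two geodesics with the same projection, we see that $\Lambda$ preserves the solutions of $D_t^2v+\Psi v=0$. Thus
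$$
2(D_t\Lambda)D_tv+\big(D_t^2\Lambda+[\Psi,\Lambda]\big)v=0
$$
for all such solutions, so $\Lambda$ is parallel and commutes with every $\Psi(\xi_1,\xi_2)$. It preserves the common kernel $\R^m\oplus\R$ of these operators, on which it is a constant matrix. For every unit vector $\xi$ it also preserves the $4$-eigenspace $(\xi^\flat\otimes\xi^\flat)\otimes\R^{r_1}$ of $\Psi(\xi,0)$. The lines spanned by $\xi^\flat\otimes\xi^\flat$ form a nondegenerate conic, which contains four points in general position. It follows that $\Lambda$ preserves $E_1\otimes\R^{r_1}$ and acts there by an element of $\gl(r_1,\R)$, constant because $\Lambda$ is parallel. The same holds for $E_2\otimes\R^{r_2}$.

\vskip0.1cm\par\noindent
\underline{\it The $h_i$-components.}
Each $E_1$-component $\sigma$ of $s$ now solves $D_t^2\sigma+\Phi(\dot x_1)\sigma=0$. Taking $\dot x_1=0$, we see that $\sigma$ has vanishing Hessian as a function of $x_2$. On a round sphere this forces it to be independent of $x_2$. By Lemma \ref{lem:V}, $\sigma=\sigma_A$ with $A\in V_1$. The $E_2$-components are treated in the same way.

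\vskip0.1cm\par\noindent
\underline{\it The remaining components.}
Each of these has the form $a\cdot y+bz+s_0(x)$ with constant $a,b$, and it is an affine function of $t$ along every geodesic. By \eqref{eq:spray}, $\kappa=ds_0-b\beta$ is a Killing $1$-form on $U$, and $d\kappa=-b\Omega$. But the differential of a non-zero Killing $1$-form of $B$ is $\ell_1\omega_1+\ell_2\omega_2$, where the $\ell_i$ are linear functions on $\R^3$, not both zero. Hence $\kappa=0$, so $b=0$ and $s_0$ is constant. This proves that $W\in\fn$.
\end{proof}

\begin{lemma}\label{lem:proj}
If $m\geq1$, every local projective transformation of $Y(r_1,r_2,m)$ is affine.
\end{lemma}

\begin{proof}
Under a projective change of the connection, the operator induced by $R_w$ on $TY/\R w$ changes by a scalar. By \eqref{eq:spectrum}, the eigenvalue $0$ of this operator has multiplicity at least $r_1+r_2+m+2$, whereas any other eigenvalue has multiplicity at most $r_1+r_2+2$. So if $\phi$ is a projective transformation, the spectra at $w$ and at $\phi_*w$ differ by a translation that fixes $0$. Therefore $\phi$ preserves \eqref{eq:ric}, and it covers a local isometry of that metric on $B$.

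If a geodesic $\gamma$ has non-constant projection to $B$, then $\phi\circ\gamma$ is a reparametrized geodesic whose projection has constant non-zero speed. Hence it is affinely parametrized. Such geodesics are dense, so $\phi$ is affine.
\end{proof}

\section{Proof of the main results: local theory}\label{sec:3}

\subsection{Transitive subalgebras}

The next two lemmas will be used both for connections and for conformal structures.

\begin{lemma}\label{lem:levi}
Let $\fk\ltimes\fn$ be a finite-dimensional algebra of vector fields on a manifold fibered over $U$. Assume that $\fk$ covers its standard action, and that the ideal $\fn$ consists of complete vertical fields and has no subalgebra isomorphic to $\so(3)$. If a subalgebra $\fa$ is transitive at some point, then $u_*\fa\supset\fk$ for some $u$ in the group generated by the flows of $\fn$.
\end{lemma}

\begin{proof}
The image of $\fa$ in $\fk$ is transitive at a point of $B$. It has dimension at least $4$ and projects onto both simple factors, so it is $\fk$. By Levi's theorem, $\fa$ has a subalgebra $\fk'$ that is mapped isomorphically onto $\fk$. The radical of $\fk\ltimes\fn$ lies in $\fn$. By Malcev's conjugacy theorem we may thus assume, after applying some $u$, that $\fk$ and $\fk'$ lie in the same Levi subalgebra $\fs$. Write $\fs=\fs_1\oplus(\fs\cap\fn)$ as a sum of ideals. By the hypothesis on $\fn$, both $\fk$ and $\fk'$ project trivially to the second summand. Hence $\fk=\fs_1=\fk'$.
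\end{proof}

\begin{lemma}\label{lem:translations}
Assume $r_1,r_2\leq2$. If an algebra $\fa$ of affine vector fields of $Y(r_1,r_2,m)$ contains $\fk$ and is transitive at some point, then it contains $V_1\otimes\R^{r_1}$ and $V_2\otimes\R^{r_2}$.
\end{lemma}

\begin{proof}
The $\fk$-module $\fa\cap\fn$ is the sum of its isotypic components. These are $V_i\otimes I_i$, for some subspaces $I_i\subset\R^{r_i}$, and a trivial module whose image in $\gl(r_i,\R)$ preserves $I_i$. Put $d=r_i-\dim I_i$. Then $\fa$ projects to the total space of the bundle $E_i\otimes(\R^{r_i}/I_i)$ over $S_i$, which has dimension $2+3d$, and it acts there through $\so(3)\oplus\gl(d,\R)$. Transitivity gives $3+d^2\geq2+3d$, which fails for $d=1$ and $d=2$.
\end{proof}

\begin{proposition}\label{prop:affine}
No algebra of affine vector fields of $Y(1,0,m)$ is both transitive and globalizable at a point.
\end{proposition}

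\begin{proof}
Assume that $\fa$ is transitive and globalizable at $p$, and first let $m=0$. Then $\fn$ is solvable. By Lemma \ref{lem:levi}, after replacing $(\fa,p)$ with $(u_*\fa,u(p))$, we have $\fa\supset\fk$. By Lemma \ref{lem:translations}, $\fa\supset V_1$. The flows of $V_1$ preserve $\fa$, and one of them takes $p$ to a point $p_0$ with $h_1=0$. Thus $\fa$ is globalizable at $p_0$, and so is its subalgebra $\fk$. This contradicts Lemmas \ref{lem:irr} and \ref{lem:isotropy}.

For arbitrary $m$, the $y$-component of an element of $\fa$ depends only on $y$, by Proposition \ref{prop:sym}. The elements whose $y$-component vanishes at $p$ are therefore tangent to the level set $\{y=y(p)\}\cong Y(1,0,0)$. Their restrictions form an algebra of affine fields that is transitive and globalizable at $p$, and we are reduced to the previous case.
\end{proof}

\subsection{The conformal model}\label{sec:3.2}

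A torsion-free connection on a manifold $N$ defines a metric $\mathbf g$ of neutral signature on $T^*N$, its {\it Riemann extension} \cite{PW}. The value of $\mathbf g$ on the velocity of a curve $(\gamma(t),p(t))$ is $2\langle\nabla_tp,\dot\gamma\rangle$. We need the following standard consequences of this formula.
\begin{itemize}
\item[(a)] Affine transformations of $N$ lift to isometries, and fiber dilations are homotheties.
\item[(b)] The vertical lift $\kappa^{\rm v}$ of a $1$-form $\kappa$ is $\mathbf g$-dual to the pull-back of $\kappa$. It is a Killing field if $\kappa$ is a Killing $1$-form.
\item[(c)] The geodesics are given by $\nabla_t\dot\gamma=0$ and $\nabla_t^2p+p\circ R_{\dot\gamma}=0$.
\end{itemize}

We apply this to the $13$-dimensional model $Y=Y(1,1,2)$. Since $\Phi$ is self-adjoint, the Wronskians
$$
w_A=q(\sigma_A,Dh_i)-q(D\sigma_A,h_i),\qquad A\in V_i,
$$
are Killing $1$-forms on $Y$. So are $dy_1$, $dy_2$, $\theta$ and the pull-backs of the Killing $1$-forms of $B$. Together they span every cotangent space. By (a) and (b), the metric $\mathbf g$ on $T^*Y$ is locally homogeneous.

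\begin{lemma}\label{lem:homothety}
Every local conformal transformation of $T^*Y$ is a homothety.
\end{lemma}

\begin{proof}
By (c) and Lemma \ref{lem:jacobi}, the Jacobi operators of $\mathbf g$ have the eigenvalues \eqref{eq:spectrum} with doubled multiplicities. In particular $\Ric=12(g_1+g_2)$ has rank $4$. Let $w$ be a null vector. On $w^\perp/\R w$ the eigenvalue $0$ has multiplicity at least $12$, and any other eigenvalue has multiplicity at most $8$. A conformal change of the metric alters the operator on $w^\perp/\R w$ by a scalar.

As in Lemma \ref{lem:proj}, it follows that a conformal transformation $\phi$ preserves the values of $\Ric$ on null vectors. So $\phi^*\Ric-\Ric$ is pointwise a multiple of $\mathbf g$. Its rank is at most $8$, hence it vanishes, and $\phi$ covers a local isometry of $B$. Consequently $\phi$ preserves the affine parameter of every null geodesic $\gamma$ with non-constant projection to $B$. If $\phi^*\mathbf g=e^{2f}\mathbf g$, this means that $df(\dot\gamma)=0$. Thus $f$ is locally constant.
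\end{proof}

Let $\wh\fg$ be the algebra of conformal vector fields of $T^*Y$. We describe it by comparison with a larger affine model. Restrict a covector of $Y$ to the vertical bundle $F$, and identify $E_i^*$ with $E_i$ by means of $q$. This gives a $\fk$-equivariant submersion
$$
\rho:T^*Y\longrightarrow\wh Y=Y(2,2,5),
$$
where the five $y$-coordinates of $\wh Y$ are
\begin{equation}\label{eq:flat}
y_1,\quad y_2,\quad p(\partial_{y_1}),\quad p(\partial_{y_2}),\quad p(\partial_z).
\end{equation}
By (c) and Lemma \ref{lem:jacobi}, $\rho$ maps geodesics to geodesics. Its fibers are affine spaces over the cotangent spaces of $B$, and by (b) they are tangent to $(\ker\Ric)^\perp$. By Lemma \ref{lem:homothety}, every element of $\wh\fg$ is affine and preserves this distribution, so it projects to an affine field of $\wh Y$. Hence $\wh\fg=\fk\ltimes\wh\fn$, where $\wh\fn$ is the ideal of fields that are vertical over $B$.

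\begin{lemma}\label{lem:hatn}
The kernel of $\rho_*$ on $\wh\fg$ is the abelian algebra $\fb=\fb_1\oplus\fb_2$, where $\fb_i$ consists of the vertical lifts of the Killing $1$-forms of $S_i$. The ideal $\wh\fn$ satisfies the hypotheses of Lemma \ref{lem:levi}.
\end{lemma}

\begin{proof}
If $\rho_*W=0$, the $1$-form $\kappa$ dual to $W$ is a section of the pull-back of $T^*B$, which is a parallel subbundle. It satisfies
$$
(\nabla_u\kappa)(v)+(\nabla_v\kappa)(u)=c\,\mathbf g(u,v)
$$
for a constant $c$. Taking both $u$ and $v$ vertical over $B$ gives $c=0$. Taking only $u$ vertical then gives $\nabla_u\kappa=0$. So $\kappa$ is the pull-back of a Killing $1$-form of $B$.

An element of $\wh\fn$ projects to a complete field on $\wh Y$, by Proposition \ref{prop:sym}, and its local flow is affine on the totally geodesic fibers of $\rho$. Hence it is complete.

The differentials of the functions \eqref{eq:flat} span a $\wh\fg$-module. On this module $\mathbf g^{-1}$ has a one-dimensional kernel and signature $(2,2)$ on the quotient. Since $\so(2,2)$ and $\gl(2,\R)$ contain no copy of $\so(3)$, such a copy in $\wh\fn$ would have trivial image in $\gl(2,\R)\oplus\gl(2,\R)\oplus\gl(5,\R)$. But the kernel of the map from $\wh\fn$ to this algebra is solvable, by Proposition \ref{prop:sym} and the first claim.
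\end{proof}

\begin{proposition}\label{prop:conformal}
No algebra of conformal vector fields of $T^*Y(1,1,2)$ is both transitive and globalizable at a point.
\end{proposition}

\begin{proof}
Let $\fa$ be such an algebra. By Lemmas \ref{lem:levi} and \ref{lem:hatn}, we may assume $\fa\supset\fk$. Let $\wh V_i$ be the $V_i$-isotypic component of the $\fk$-module $\wh\fn$. It contains the lifts of the translations $\sigma_A$ and the fields $w_A^{\rm v}$, for $A\in V_i$. The modules $\fb_1,\fb_2$ are irreducible of dimension $3$, so $\rho_*$ embeds $\wh V_i$ in $V_i\otimes\R^2$. Lemma \ref{lem:translations}, applied to $\rho_*\fa$, shows that $\rho_*(\fa\cap\wh V_i)=V_i\otimes\R^2$. Hence $\fa\supset\wh V_i$.

The bracket of the lift of $\sigma_A$ with $w_{A'}^{\rm v}$ is the vertical lift of
$$
\mathcal L_{\sigma_A}w_{A'}=q(\sigma_{A'},D\sigma_A)-q(D\sigma_{A'},\sigma_A),
$$
which is a Killing $1$-form of $S_i$. Take $A(u,v)=u_1v_3+u_3v_1$ and $A'(u,v)=u_2v_3+u_3v_2$. Along the equator the two sections are $(0,-\sin t,0)$ and $(0,\cos t,0)$, so this $1$-form is not zero. By irreducibility, $\fa\supset\fb_i$.

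The flows of $\wh V_1$ and $\wh V_2$ move the given point to one whose image in $\wh Y$ has $h_1=h_2=0$. The flows of $\fb$ are transitive on the fibers of $\rho$. They move it further to a covector
$$
p_0=c_1\,dy_1+c_2\,dy_2+c_3\,\theta
$$
at a point of $Y$ with $h_1=h_2=0$. All these flows preserve $\fa$, so $\fk$ is globalizable at $p_0$. Since $\fk$ preserves $dy_1$, $dy_2$ and $\theta$, its isotropy at $p_0$ is the irrational line of Lemma \ref{lem:isotropy}. This contradicts Lemma \ref{lem:irr}.
\end{proof}

\section{Global models}\label{sec:4}

\subsection{A closed manifold over the sphere}\label{sec:4.1}

Let $A=\operatorname{diag}(1,1,-2)\in V$. For $t\in[0,1]$ the form $(1-t)A+t\operatorname{Id}$ is positive definite on $\R^2\times\{0\}$, and this plane meets every tangent plane of $S$ non-trivially. Hence $\sigma_A$ is homotopic to $g=\sigma_{\operatorname{Id}}$ through nowhere vanishing sections of $E$. In the orthogonal splitting
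$$
E=E'\oplus\R\sigma_A,
$$
the plane bundle $E'$ is therefore isomorphic to the bundle of trace-free forms, which has Euler number $\pm4$. The circle bundle $C=(E'\setminus0)/\R_+$ is a lens space, so $H^2(C;\R)=0$. We fix an analytic primitive $\alpha$ on $C$ of the pull-back of the area form of $S$.

Put $\varepsilon=\frac12(3+\sqrt5)$. Diagonalizing $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, we obtain a lattice $\Delta\subset\R^2$ invariant under $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$. The group $\Gamma=\Z\ltimes\Delta$ acts on $(E\setminus\R\sigma_A)\times\R$ by
\begin{equation}\label{eq:Gamma}
(h,y)\mapsto(\varepsilon h,\varepsilon^{-1}y),\qquad (h,y)\mapsto(h+a\sigma_A,\,y+b),\quad(a,b)\in\Delta.
\end{equation}
We have $(E\setminus\R\sigma_A)\times\R\cong C\times\R_+\times\R^2$, and $\Gamma$ acts trivially on $C$. Its action on $\R_+\times\R^2$ is free and proper, with quotient a torus bundle $\Sigma$ over the circle. Thus
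$$
N=\big((E\setminus\R\sigma_A)\times\R\big)/\Gamma\cong C\times\Sigma
$$
is a closed $6$-dimensional manifold fibered over $S$, and $\alpha$ is a $1$-form on it. By Lemma \ref{lem:V}, the maps \eqref{eq:Gamma} preserve the equations $D_t\dot x=0$, $D_t^2h+\Phi(\dot x)h=0$ and $\ddot y=0$, which therefore make sense on $N$. We write $(N_i,\alpha_i)$ for the copy of $(N,\alpha)$ over $S_i$.

\subsection{Proof of the main results: closed manifolds}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S^3\to S_2$ be the Hopf fibration and $\theta_0$ the multiple of its connection form with $d\theta_0=\omega_2$. We set
$$
M=N_1\times S^3\times T^{n-9},\qquad \theta=\lambda\alpha_1+\theta_0.
$$
Then $M$ is closed and fibers over $B$, and $d\theta=\Omega$. Near any point we have $\theta=dz+\beta$ for some function $z$, which is a coordinate along the Hopf fibers. Together with $x_1$, $x_2$, $h$, the coordinate $y$ of $N_1$ and flat coordinates on the torus, it identifies a neighborhood of the point with an open subset of $Y(1,0,n-8)$.

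The equations \eqref{eq:spray} are globally defined on $M$. They give a torsion-free connection that is locally isomorphic to that of $Y(1,0,n-8)$. It is locally homogeneous by Proposition \ref{prop:sym}, and it has no homogeneous model by Proposition \ref{prop:affine}. By Lemma \ref{lem:proj} its projective structure has the same symmetry algebra, hence no homogeneous model either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tau$ be the angle on $S^1$ and set
$$
M=N_1\times N_2\times S^1,\qquad \theta=\lambda\alpha_1+\alpha_2+d\tau.
$$
As above, \eqref{eq:spray} defines a connection on this closed $13$-dimensional manifold, locally isomorphic to that of $Y(1,1,2)$. The dilation $p\mapsto2p$ is a homothety of its Riemann extension. So the conformal class of $\mathbf g$ descends to
$$
(T^*M\setminus0)/(p\sim2p),
$$
which is a bundle over $M$ with fiber $S^{12}\times S^1$. This conformal structure is locally homogeneous by \S\ref{sec:3.2}, and it has no homogeneous model by Proposition \ref{prop:conformal}.
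\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item The rank of $E$ matters. Removing the zero section from an invariant plane bundle would also make the area form exact. In that case, however, rotations and dilations are already transitive on the complement, and the analogue of Lemma \ref{lem:translations} fails.
\item By \cite{Mo1} and Theorem \ref{T1}, the least dimension of a closed locally homogeneous torsion-free connection without a homogeneous model lies between $5$ and $9$. We do not know its value.
\end{enumerate}
\end{remark}

\section{Structures with an invariant volume}\label{sec:5}

In this section $M$, $\fg$ and $\fh$ are as in Theorem \ref{T3}, and $n=\dim M$.

\subsection{Preliminaries}\label{sec:5.1}

The linear isotropy group at $x\in M$ is the stabilizer of the metric, or of the volume form, and of all the covariant derivatives of the curvature at $x$ \cite[Ch.~VI, \S7]{KN}. So it is a real algebraic subgroup of $GL(T_xM)$. We denote its identity component by $H_0$, reserving $H$ for the subgroup of $G$ generated by $\fh$. The action of $H_0$ on $\fg$ is algebraic, because $W\mapsto(W_x,\nabla W|_x)$ embeds $\fg$ equivariantly in $T_xM\oplus\gl(T_xM)$.

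Consider the images of a fixed frame at $x$ under all local automorphisms, and let $P$ be a connected component of this set. After replacing $M$ with a finite cover, $P\to M$ is a principal $H_0$-bundle, and $M$ is oriented. Local automorphisms identify each tangent space of $P$ with $\fg$. This defines a flat Cartan connection on $P$ with values in $\fg$.

Write $H_0=L\ltimes\exp\fv$, where $L$ acts completely reducibly on $\fg$ and $\fv$ acts nilpotently, so that $\fh=\fl\ltimes\fv$. The fibers of $P/L\to M$ are contractible. The Cartan connection therefore gives a ring homomorphism
$$
\chi:H^*(\fg,\fl)\longrightarrow H^*(P/L;\R)=H^*(M;\R).
$$
The volume form of $M$ corresponds to an $\fh$-invariant element $\upsilon\in\Lambda^n(\fg/\fh)^*$. It is a cocycle, and since $M$ is closed,
\begin{equation}\label{eq:nonzero}
\chi[\upsilon]\neq0.
\end{equation}

The hypothesis on the center is used only in the next lemma.

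\begin{lemma}\label{lem:split}
There is a decomposition $\fg=\fm\ltimes\fu$ with the following properties. The subalgebra $\fm=\fs\oplus\fc$ acts completely reducibly on $\fg$, where $\fs$ is a Levi subalgebra of $\fg$ and $\fc$ is the center of $\fm$. Moreover $\fl\subset\fm$, the projection $\fl\to\fc$ is onto, and $\fm\cap[\fg,\fg]=\fs$.
\end{lemma}

\begin{proof}
Let $\fr$ be the radical of $\fg$. By \cite{Mo2}, the completely reducible group $L$ preserves a Levi subalgebra $\fs$. So $\fl$ lies in the normalizer of $\fs$, which is the direct sum of $\fs$ and its centralizer in $\fr$. Let $\fc$ be the projection of $\fl$ to the second summand. Being solvable, it is the image of the center of $\fl$.

If $\zeta=\zeta_\fs+\zeta_\fc$ is central in $\fl$, then $\ad\zeta$ is semisimple. Hence $\zeta_\fs$ is a semisimple element of $\fs$. It commutes with $\zeta$, so $\ad\zeta_\fc$ is semisimple too. Thus $\fm=\fs\oplus\fc$ acts completely reducibly on $\fg$.

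The elements of $[\fg,\fr]$ act nilpotently, whence $\fc\cap[\fg,\fr]\subset\fz\cap[\fg,\fg]=0$. Any complement $\fu$ of $\fc$ in $\fr$ that contains $[\fg,\fr]$ is an ideal. The last claim follows from $[\fg,\fg]=\fs+[\fg,\fr]$.
\end{proof}

\subsection{The volume class}

Let $d=\dim\fm/\fl$ and let $\upsilon_0$ generate $\Lambda^d(\fm/\fl)^*$. As $\fm$ is reductive and $\fl$ is reductive in $\fm$, the ring $H^*(\fm,\fl)$ satisfies Poincar\'e duality with top class $[\upsilon_0]$ \cite{Kos}. We regard cochains of $\fm$ as cochains of $\fg$ by means of the projection $\fg\to\fm$.

\begin{proposition}\label{prop:volume}
The class $[\upsilon]\in H^n(\fg,\fl)$ lies in the ideal generated by $[\upsilon_0]$.
\end{proposition}

\begin{proof}
We first recall the factorization of Hochschild and Serre \cite{HS}. We have $C^*(\fg,\fl)=C^*(\fm,\fl;\Lambda\fu^*)$. As a complex of $\fm$-modules, $\Lambda\fu^*$ is the direct sum of its invariant part $\mathcal A$ and of a complex with no trivial submodule. The relative cohomology of $(\fm,\fl)$ with coefficients in a non-trivial irreducible module vanishes \cite[Ch.~I, \S4]{BW}. So the projection
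$$
\Pi:C^*(\fg,\fl)\longrightarrow C^*(\fm,\fl)\otimes\mathcal A
$$
induces an isomorphism $H^*(\fg,\fl)\cong H^*(\fm,\fl)\otimes H^*(\mathcal A)$, whose inverse is the product map. We must show that the component of $[\upsilon]$ in $H^{d-j}(\fm,\fl)\otimes H^*(\mathcal A)$ vanishes for every $j>0$.

Let $\bar\fv$ be the projection of $\fv$ to $\fm$. The form $\upsilon$ is obtained from a volume form of $\fg/\fl=\fm/\fl\oplus\fu$ by contraction with a basis of $\fv$. Hence the part of $\Pi\upsilon$ of degree $d-j$ in the first factor is a sum of terms $\iota_e\upsilon_0\otimes a$, with $e\in\Lambda^j\bar\fv$ and $a\in\mathcal A$. For a cochain $\varphi$ of degree $j$ we have $\varphi\wedge\iota_e\upsilon_0=\pm\varphi(e)\upsilon_0$. By Poincar\'e duality, it is therefore enough to represent every class in $H^j(\fm,\fl)$, $j>0$, by a cocycle that vanishes on $\Lambda^j\bar\fv$.

The projection of $\fv$ to $\fs$ is a subalgebra of nilpotent elements, normalized by the projection $\fl_\fs$ of $\fl$. By the Borel--Tits theorem \cite{BT}, it lies in the nilradical of a parabolic subalgebra of $\fs$ that contains $\fl_\fs$. Being reductive in $\fs$, the algebra $\fl_\fs$ lies in a Levi factor of this parabolic subalgebra \cite{Mo2}. The corresponding grading element $Z\in\fs$ centralizes $\fl$, and
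$$
\bar\fv\subset\fc\oplus\fs_{>0},
$$
where $\fs_{>0}$ is the sum of the eigenspaces of $\ad Z$ with positive eigenvalues.

By Cartan's formula, $Z$ acts trivially on $H^*(\fm,\fl)$. So every class is represented by a cocycle $\varphi$ of weight zero, and the value of $\varphi$ on $e\in\Lambda^j\bar\fv$ depends only on the component of $e$ in $\Lambda^j\fc$. For $c_2,\dots,c_j\in\fc$, the cochain $\iota_{c_2}\cdots\iota_{c_j}\varphi$ is a $1$-cocycle of $(\fm,\fl)$, because $\fc$ is central. It vanishes on $\fs$ and on $\fl$, hence on $\fs+\fl=\fm$. Thus $\varphi$ vanishes on $\Lambda^j\fc$, and so on $\Lambda^j\bar\fv$.
\end{proof}

\subsection{Closedness of the isotropy}

Let $T$ be a maximal compact torus of $L$, with Lie algebra $\ft$.

\begin{proposition}\label{prop:rational}
The subspace $\ft\cap\fs$ is the Lie algebra of a subtorus of $T$.
\end{proposition}

\begin{proof}
Let $\psi:\fl\to\R$ be a character and $\tilde\psi\in\fm^*$ an $\fl$-invariant extension. Then $d\tilde\psi$ defines a class $c(\psi)\in H^2(\fm,\fl)$, which vanishes if and only if $\psi$ extends to a character of $\fm$. If $c(\psi)\neq0$, then $c(\psi)$ divides $[\upsilon_0]$, by Poincar\'e duality, and hence it divides $[\upsilon]$, by Proposition \ref{prop:volume}. In view of \eqref{eq:nonzero}, we get
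\begin{equation}\label{eq:equiv}
\chi\big(c(\psi)\big)=0\quad\Longleftrightarrow\quad\psi\text{ extends to a character of }\fm.
\end{equation}

Let $\Theta\subset\ft^*$ consist of the restrictions of the characters that satisfy \eqref{eq:equiv}. By the right-hand condition, $\Theta$ is the annihilator of $\ft\cap\fs$. We use the left-hand condition to show that $\Theta$ is a rational subspace of $\ft^*=H^1(T;\R)$.

The restriction map $H^1(L;\R)\to H^1(T;\R)$ is injective and defined over $\mathbb Q$, and it sends the class of the closed invariant form $\psi$ to $\psi|_\ft$. Up to sign, $\chi(c(\psi))$ is the image of this class under the transgression
$$
H^1(L;\R)\longrightarrow H^2(P/L;\R)
$$
of the principal bundle $P\to P/L$, which is also defined over $\mathbb Q$. Finally, the restrictions of all characters of $\fl$ form the annihilator of $\ft\cap[\fl,\fl]$. This subspace is rational, because $[L,L]$ is closed in $L$. So $\Theta$ is the intersection of two rational subspaces.
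\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By a theorem of Malcev \cite[Ch.~XVI]{Ho}, the subgroup $H\subset G$ is closed if it contains the closure of each of its one-parameter subgroups. A one-parameter subgroup is either closed or relatively compact. So let $\eta\in\fh$ generate a relatively compact subgroup of $G$.

The one-parameter subgroup of $H_0\subset GL(\fg/\fh)$ generated by $\eta$ is then relatively compact as well. After a conjugation we may assume $\eta\in\ft$. Every character of $\fg$ integrates to a homomorphism $G\to\R$, so it vanishes on $\eta$. By Lemma \ref{lem:split},
$$
\eta\in\ft\cap[\fg,\fg]=\ft\cap\fs.
$$
Let $T'\subset T$ be the subtorus of Proposition \ref{prop:rational} and $G_\fs$ the subgroup of $G$ generated by $\fs$. The latter is closed, since $G$ is simply connected. The preimage of the compact group $\Ad(T')$ under $\Ad:G_\fs\to GL(\fg)$ is closed, and its Lie algebra is $\ft\cap\fs$, because $\ad$ is injective on $\fs$. Its identity component is a closed subgroup of $G$ that lies in $H$ and contains $\exp(\R\eta)$. Hence $H$ is closed.

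The germ of the structure at $x$ is invariant under $\fg$ and $H$ is connected. So this germ extends to a $G$-invariant structure on $G/H$, which is a homogeneous model of $M$.
\end{proof}

\end{document}
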